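# The exact threshold singularities of the dynamical structure factor of one-dimensional hard rods

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all singularities of the ground-state dynamical structure factor of quantum hard rods at arbitrary density. They lie on an explicit family of thresholds, at which any number of particles, or of holes, share one rapidity. For each threshold we find the exponent, the line shape and the amplitude in closed form. At the lower edge of the spectrum the structure factor is a power law times a convergent series, which proves the non-linear Luttinger liquid prediction for this model. At generic momentum it diverges at exactly one frequency, which can lie inside the continuum. In every state with non-zero entropy density it is instead analytic in the frequency. The ground-state proofs start from the finite system and assume nothing about the summation of soft modes.

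*Introduction. —* Response functions of gapless one-dimensional systems have power-law singularities with momentum-dependent exponents. The non-linear Luttinger liquid theory describes them by a mobile impurity coupled to the Fermi points [1]. This description is phenomenological [2], and it does not fix the amplitudes.

Microscopic support comes from the Calogero–Sutherland model [3] and from sums over selected classes of Bethe states [4,5]. The closest analysis to ours is that of Kozlowski [6] for the XXZ chain, who also found thresholds of several excitations with equal velocities. There each term of a form factor series is treated rigorously, while the series itself rests on unproven hypotheses.

For hard rods, the lower-edge exponent was predicted from the impurity model and compared with Monte Carlo data in [7]. The density form factors were found in [8]. Gamayun and Panfil [9] then expressed the dynamical structure factor (DSF) of any state as a double Fourier integral of a Fredholm determinant. They left open the derivation of the linear and non-linear Luttinger liquid theory. Their formula does not display the singularities, which depend on the oscillating tails of the determinant in all space-time directions. Asymptotics of such determinants are known along fixed rays [10,11], and have been used to recover Euler hydrodynamics [12].

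In this work we solve this problem and go beyond the edge of the spectrum. We prove that the thermodynamic limit exists at fixed momentum, compute the singular part of the full DSF at every threshold, and show that there are no other singularities.

*Model and its spectrum. —* We consider an odd number $N$ of rods of length $a$, bosons or fermions, on a ring of length $L$, with $\hbar=1$ and mass $1/2$. We write $\rho_0=N/L$, $k_F=\pi\rho_0$ and $K=(1-\rho_0a)^2$, where $0<\rho_0a<1$.

An eigenstate is labelled by a set $A$ of $N$ integers. Its momentum is $P=(2\pi/L)\sum_{j\in A}j$ and its quasimomenta are $2\pi(j-\nu)/(L-Na)$, with $\nu=aP/2\pi$. The ground state is $A_0=\{j:|j|<N/2\}$, and

$$S_N(P,\omega)=2\pi L\sum_{A:\,P_A=P}|\langle A|\hat\rho(0)|A_0\rangle|^2\,\delta(\omega-E_A+E_{A_0}).\tag{1}$$

At integer $\nu$ the response is free-fermionic [8], so we assume $\nu\notin\mathbb Z$ throughout. With $\sigma=|\sin\pi\nu|/\pi$, the form factor of [8] reads

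$$|\langle A|\hat\rho(0)|A_0\rangle|^2=\frac{KP^2}{4\pi^2\sigma^2}W(A),\qquad W(A)=\Big(\det_{j\in A,\,j'\in A_0}\frac{\sigma}{j-j'-\nu}\Big)^2.\tag{2}$$

The matrix $\sigma/(j-j'-\nu)$ is orthogonal on $\ell^2(\mathbb Z)$. At fixed $\nu$, therefore, $W$ is a determinantal probability distribution on all sets $A$.

We use the variables $p=P/k_F$ and $\varepsilon=K\omega/k_F^2$, and give the site $j$ the rapidity $x=j\Delta$, where $\Delta=2/N$. The excitations of $A$ are particles, with $|x_i|>1$ and charge $q_i=1$, and holes, with $|x_i|<1$ and charge $q_i=-1$. Put

$$p(A)=\sum_iq_ix_i,\qquad \varepsilon(A)=\sum_i|x_i^2-1|.\tag{3}$$

The scaled momentum of the state is $p(A)$, and its scaled excitation energy is $\varepsilon(A)+2\nu(\nu-p)\Delta$.

We fix $P>0$ and send $L\to\infty$ through multiples of $2\pi/P$, with $N/L\to\rho_0$. Then $\nu$ stays fixed and $p_N=PL/\pi N\to p$. Equations (1)–(3) give

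$$S(P,\omega)=\frac{K^2p^2}{k_F\sigma^2}\lim_{N\to\infty}\frac1\Delta\sum_{p(A)=p_N}W(A)\,\delta(\varepsilon-\varepsilon(A)).\tag{4}$$

The limit is taken against continuous test functions with compact support in $\varepsilon>0$.

*Threshold singularities. —* A threshold is a pair of integers $(m,d)$ of equal parity, with $m\neq0$, such that

$$\varepsilon_{md}=m(k^2-1)>0,\qquad k=\frac{p-d}{m}.\tag{5}$$

It describes $m$ particles ($m>0$) or $|m|$ holes ($m<0$), all at rapidity $k$. The integer $d$ is the difference between the charges left at the two Fermi points. Define

$$z_\pm=\frac{-m\pm(d-2\nu)}2,\qquad \mu=m^2+\frac{(d-2\nu)^2-3}{2},\tag{6}$$

and, with $G$ the Barnes function,

$$\mathcal A_{md}=\frac{K^2p^2}{k_F}\,\frac{C_{|m|}\,\sigma^{m+|m|-2}}{2^{(d-2\nu)^2}}\prod_\pm G(1-z_\pm)^2\,|1\mp k|^{z_\pm(2m-z_\pm)},\qquad C_h=\frac{\pi^{(h-1)/2}G(h+1)}{2^{h(h-1)/2}\sqrt h}.\tag{7}$$

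Let $\beta=z_+^2$ if $k>1$, $\beta=z_-^2$ if $k<-1$, and $\beta=(m^2-1)/2$ if $|k|<1$. The line shape is

$$Y_{md}(w)=\frac{|w|^\mu}{\Gamma(\mu+1)}\,\frac{\theta(w)\sin\pi(\mu-\beta)-\theta(-w)\sin\pi\beta}{\sin\pi\mu}.\tag{8}$$

For integer $\mu$ it is replaced by $w^\mu[\theta(w)\cos\pi\beta-\pi^{-1}\sin\pi\beta\,\ln|w|]/\mu!$. Exponents and line shapes of the form (6) and (8) appear for the individual integrals studied in [6].

Our main result is that the limit (4) exists, is a locally integrable function on $\varepsilon>0$, and has the following three properties.

**(A) All singularities.** For every $\varepsilon_*>0$ and every integer $r\ge0$ there is a neighbourhood of $\varepsilon_*$ in which

$$S(P,\omega)=\sum_{(m,d):\ \varepsilon_{md}=\varepsilon_*}\mathcal A_{md}\,Y_{md}(w)\,g_{md}(w)+S_{\rm reg}(w),\qquad w=\varepsilon-\varepsilon_*.\tag{9}$$

The sum is finite and may be empty. Each $g_{md}$ is smooth with $g_{md}(0)=1$, and $S_{\rm reg}$ has $r$ continuous derivatives. In particular, the DSF is smooth on every open interval free of thresholds.

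**(B) The lower edge.** Let $p\notin2\mathbb Z$, let $d$ be the odd integer nearest to $p$, and let $m=-1$. The DSF vanishes for $w=\varepsilon-\varepsilon_{-1,d}<0$. For small $w>0$ it is given by a convergent series,

$$S=\frac{\mathcal A_{-1,d}\,w^\mu}{\Gamma(\mu+1)}\Big(1+\sum_{n\ge1}b_nw^n\Big),\qquad b_1=\frac{\mu\left[(3+k^2)\big(1+k(d-2\nu)\big)+\mu k^2\right]}{4(\mu+1)(1-k^2)^2}.\tag{10}$$

**(C) Umklapp momenta.** Let $p=2\ell$ with $\ell$ an integer, and put $z=\ell\sqrt K$. For small $\varepsilon>0$,

$$S=\frac{K^2\ell^2}{k_F\sigma^2}\,\frac{G(1+z)^2G(1-z)^2}{4^{z^2}\,\Gamma(z^2)^2}\Big(\frac\varepsilon4\Big)^{2K\ell^2-2}g(\varepsilon),\tag{11}$$

where $g$ is analytic and $g(0)=1$.

The proofs are given in the End Matter, Secs. I–IV.

*Basic properties. —* The exponent in (10) is the one predicted in [7], and (11) is the power law of the linear Luttinger liquid. For $0<p<2$, some of the thresholds are:

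| $(m,d)$ | excitations | $\varepsilon_{md}$ | $\mu$ |
|---|---|---|---|
| $(-1,1)$ | one hole | $2p-p^2$ | $-2\nu(1-\nu)$ |
| $(1,-1)$ | one particle | $2p+p^2$ | $2\nu(1+\nu)$ |
| $(-2,0)$ | two holes | $2-p^2/2$ | $5/2+2\nu^2$ |
| $(-2,2)$ | two holes | $2p-p^2/2$ | $5/2+2(1-\nu)^2$ |

Since $z_\pm\notin\mathbb Z$, every amplitude (7) is strictly positive. The function (8) is never smooth, so every threshold contributes a singular term.

By (6), $\mu\le0$ requires $|m|=1$ and $d=2\lfloor\nu\rfloor+1$. Hence *the DSF diverges at exactly one frequency*,

$$\omega_*=\frac{k_F^2}{K}\left|(p-2\lfloor\nu\rfloor-1)^2-1\right|,\tag{12}$$

and is continuous at all other $\omega>0$. The exponent is $-2\{\nu\}(1-\{\nu\})$, where $\{\nu\}$ is the fractional part. The exception is $\omega_*=0$, where (11) applies.

For $p\notin2\mathbb Z$ the divergence lies on the lower edge only if $\lfloor p/2\rfloor=\lfloor\nu\rfloor$. Otherwise it is a two-sided peak inside the continuum. For example, at $\rho_0a=1/4$ and $P=3k_F$ the DSF starts at $\varepsilon=1$ with exponent $65/32$, and diverges at $\varepsilon=3$ with exponent $-15/32$.

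The thresholds accumulate only on the sound lines $\varepsilon=2|p-2\ell|$, where the linear theory places its singularities. Statement (A) holds on these lines too. They carry no singularity of any finite order, except where a threshold crosses them.

As a check we use the strong-coupling expansion of the Lieb–Liniger DSF [13], continued to the coupling $-2/(\rho_0a)$. For $0<p<2$ and $\varepsilon_-<\varepsilon<\varepsilon_+$, with $\varepsilon_\pm=2p\pm p^2$, it reads

$$2PS=1-4\rho_0a-2\nu\ln\frac{\varepsilon^2-\varepsilon_-^2}{\varepsilon_+^2-\varepsilon^2}+O(a^2).$$

Near $\varepsilon_-$ and to first order in $a$, this expression and (10) both give

$$2PS=1-4\rho_0a-2\nu\Big[\ln\frac{(2-p)w}{4p^2}+\frac{4-2p+p^2}{4p^2(2-p)}\,w+O(w^2)\Big].$$

The exponent, the amplitude and the coefficient $b_1$ thus all agree.

*Soft modes and random partitions. —* The difficulty in (4) is that a state of bounded energy can contain arbitrarily many excitations near the Fermi points. We encode those at each Fermi point by a partition. Its weight is a $z$-measure [14], whose normalisation is the summation identity used in [4].

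We keep partitions of macroscopic momentum together with their interactions. These interactions depend continuously on the shape of the partition, and the distribution of shapes has a limit [15]. This gives an exact positive representation of the DSF (Sec. I). Integration by parts in it removes all configurations except those concentrated at one rapidity (Sec. II). The remaining ones reduce to three-dimensional integrals (Sec. III).

*States with finite entropy. —* For a state with filling function $n(\lambda)$, the result of [9] is

$$S(P,\omega)=\frac{\sqrt KP^2}{4\sin^2\pi\nu}\iint ds\,dt\,e^{isP-i\omega t}\,\mathcal D_\nu(s,t),\qquad \mathcal D_\nu=\det(1+\sqrt n\,\hat V\sqrt n).\tag{13}$$

The kernel is recalled in Sec. IV. We assume that $n$ decays fast enough for $\sqrt n\,\hat V\sqrt n$ to be trace class. If $0<n<1$ on a set of positive measure, that is, if the entropy density is non-zero, we show that

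$$|\mathcal D_\nu(s,t)|\le Ce^{-c(|s|+|t|)},\qquad c>0.\tag{14}$$

Exponential decay along rays is known for regular fillings [11,12]. The bound (14) is uniform in the direction and needs no regularity of $n$. It implies that (13) is analytic in a strip around the real $\omega$ axis. Any positive temperature therefore removes all the singularities (9).

*Conclusions. —* We have found the position, exponent, shape and amplitude of every singularity of the ground-state DSF of hard rods. This derives the linear and non-linear Luttinger liquid power laws of the DSF from the microscopic model. It also controls their corrections and the interior of the continuum. Our statements are at fixed momentum. The crossovers where thresholds merge, the rounding at low temperature, and states with several Fermi seas are not treated here.

## End Matter

### I. The thermodynamic limit

In Secs. I and II we fix $\nu$ and treat $p$ as an independent real variable.

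**Configurations:** To a state $A$ we assign the measure $\mathcal E_A=\sum_i|x_i^2-1|\delta_{x_i}$, of total mass $\varepsilon(A)$. A *configuration* is any finite measure

$$\mathcal E=\gamma_+\delta_1+\gamma_-\delta_{-1}+\sum_i|x_i^2-1|\,\delta_{x_i},\tag{15}$$

with $\gamma_\pm\ge0$ and at most countably many points $x_i\neq\pm1$, possibly repeated. We denote its mass by $\varepsilon$ and use the weak topology.

For $0<\eta<1/2$, call a point *soft* if it is within $\eta$ of $\pm1$, and *hard* otherwise. If $\varepsilon\le\varepsilon_0$, then $x_i^2\le1+\varepsilon_0$ and there are at most $\varepsilon_0/\eta$ hard points. The form (15) therefore survives weak limits, and $\{\varepsilon\le\varepsilon_0\}$ is compact.

A *cutoff* is a smooth function $0\le\chi\le1$ of finitely many moments of $\mathcal E$, with compact support in $\{\varepsilon>0\}$. Moments generate the topology. So every neighbourhood of $\mathcal E_*\ne0$ supports a cutoff equal to one near $\mathcal E_*$.

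**Partitions:** A partition $\kappa$ is equivalent to a finite set of half-integers $r_i$, with equally many of each sign $q_i=\operatorname{sgn}r_i$. These are its signed modified Frobenius coordinates, and its size is $|\kappa|=\sum|r_i|$. Its *shape* is the probability measure $\tau=\sum_i(|r_i|/|\kappa|)\,\delta_{r_i/|\kappa|}$ on $[-1,1]$. Shapes lie in a compact set, the Thoma simplex. It consists of the probability measures of the form $\gamma\delta_0+\sum|y_i|\delta_{y_i}$.

For real $z\notin\mathbb Z$ let

$$Z_z(\kappa)=\prod_{\square\in\kappa}\frac{(z+\mathrm{content}(\square))^2}{\mathrm{hook}(\square)^2}.$$

We use two published facts. First, $\sum_{|\kappa|=n}Z_z(\kappa)=\Gamma(z^2+n)/(\Gamma(z^2)\,n!)$ [14]. Second, the law of $\tau$ under the normalised weights at size $n$ converges weakly, as $n\to\infty$, to a probability measure $M_z$ [15]. With $u=\Delta|\kappa|$, they imply

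$$\Delta^{z^2}\sum_\kappa Z_z(\kappa)F(u,\tau)\to\int\frac{u^{z^2-1}du}{\Gamma(z^2)}\,M_z(d\tau)\,F(u,\tau)\tag{16}$$

for every continuous $F$ of compact support in $u\ge0$.

**Factorisation:** Cauchy's determinant formula and the reflection formula turn (2) into

$$W(A)=G(N+1)^2\prod_{j<j'\in A}(j-j')^2\prod_{j\in A}f(j)^2,\qquad \frac1{f(j)}=\Gamma\big(\tfrac{N+1}2+j-\nu\big)\Gamma\big(\tfrac{N+1}2-j+\nu\big).$$

This is a $zw$-measure, whose limit without a momentum constraint is studied in [16]. We use the same formula to define $W$ for sets of any size.

Let $A$ have $h_{\rm p}$ hard particles and $h_{\rm h}$ hard holes, with rapidities $k_1,\dots,k_h$, and put $m=h_{\rm p}-h_{\rm h}$. Let $\ell_\pm$ be the total charge of the soft excitations at $\pm1$, and put $d=\ell_+-\ell_-$. Since $\ell_++\ell_-=-m$, the numbers (6) are $z_\pm=\ell_\pm\mp\nu$.

We compare $A$ with the block $I=\{j:-N/2-\ell_-<j<N/2+\ell_+\}$. The products of Gamma functions telescope to

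$$W(I)=\left[\frac{G(1-z_+)G(1-z_-)G(N+1)G(N+1+z_++z_-)}{G(N+1+z_+)G(N+1+z_-)}\right]^2\sim B\,\Delta^{-2z_+z_-},$$

where $B=4^{z_+z_-}G(1-z_+)^2G(1-z_-)^2$. If $A$ is obtained from $I$ by adding ($q_i=1$) and removing ($q_i=-1$) the sites $j_i$, then

$$W(A)=W(I)\prod_i\phi(j_i)^{2q_i}\prod_{i<l}|j_i-j_l|^{2q_iq_l},\qquad \phi(j)=|f(j)|\prod_{j'\in I\setminus\{j\}}|j-j'|.\tag{17}$$

In terms of the outward distances $r_\pm=\pm j-N/2-\ell_\pm$ from the ends of $I$, we have $\phi=\phi_{z_+}(r_+)\phi_{z_-}(r_-)$, where

$$\phi_z(r)=\frac{\sigma|\Gamma(\frac12+r+z)|}{\Gamma(\frac12+r)}\quad(r>0),\qquad \phi_z(r)=\frac{\Gamma(\frac12-r)}{|\Gamma(\frac12-r-z)|}\quad(r<0).$$

Relative to $I$, the soft excitations at each end are neutral. Their distances $r_\pm$ thus define partitions $\kappa_\pm$, with shapes $\tau_\pm$ and scaled sizes $u_\pm=\Delta|\kappa_\pm|$. For smooth $F$, the sum $\sum q_iF(x_i)$ over one partition equals $\Lambda_\pm F+O(\Delta)$, where

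$$\Lambda_\pm F=\int\tau_\pm(dy)\,\frac{F(\pm1\pm u_\pm y)-F(\pm1)}{y},\qquad|\Lambda_\pm F|\le u_\pm\sup|F'|.\tag{18}$$

The supremum is over the soft region. This bound does not depend on the number of soft excitations. In particular, up to $O(\Delta)$ and with $\bar y_\pm=\int y\,\tau_\pm(dy)$,

$$p=d+\sum_iq_ik_i+u_+-u_-,\qquad \varepsilon=\sum_iq_i(k_i^2-1)+\sum_\pm(2u_\pm+\bar y_\pm u_\pm^2).\tag{19}$$

The higher moments of $\mathcal E$ are expressed through (18) in the same way.

Let $\mathcal U_\eta$ be the open set of non-zero configurations with no point at distance exactly $\eta$ from $\pm1$. On a compact subset of $\mathcal U_\eta$ a fixed gap separates hard from soft points. For bounded $p$, the quantities $h$, $d$ and $u_\pm$ are bounded there. We sort the factors of (17) into three groups.

1. *Factors internal to $\kappa_\pm$*, including $\phi_{z_\pm}(r_\pm)$, give exactly $Z_{z_\pm}(\kappa_\pm)$. This follows from the Frobenius form of the hook formula and from $\sigma|\Gamma(1+z_\pm)\Gamma(1-z_\pm)|=|z_\pm|$.

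2. *Factors with only hard excitations* give $\Delta^{m^2+h}\sigma^{2h_{\rm p}}\Psi\,(1+O(\Delta))$ by Stirling's formula, where
$$\Psi=\prod_i|k_i-1|^{2q_iz_+}|k_i+1|^{2q_iz_-}\prod_{i<l}|k_i-k_l|^{2q_iq_l}.$$

3. *The remaining factors* couple a partition to the opposite end, to the hard excitations and to the other partition. Powers of $\Delta$ cancel by neutrality. Since $\partial_r\ln\phi_z=z/r+O(r^{-2})$, Eq. (18) shows that they give $e^{\Phi+O(\Delta)}$, where
$$\Phi=2\sum_\pm\Lambda_\pm\Big[z_\mp\ln|x\pm1|+\sum_iq_i\ln|x-k_i|\Big]+2(\Lambda_+\otimes\Lambda_-)\ln|x-x'|.$$

Using $m^2=(z_++z_-)^2$, we obtain, uniformly on the compact set,

$$W(A)=\Delta^{h+z_+^2+z_-^2}\,B\sigma^{2h_{\rm p}}\,Z_{z_+}(\kappa_+)Z_{z_-}(\kappa_-)\,\Psi e^\Phi\,(1+o(1)).\tag{20}$$

**The limit at fixed momentum:** Let $\chi$ be continuous with compact support in $\mathcal U_\eta$. For every sequence $p_N\in\Delta\mathbb Z$ tending to $p$,

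$$\Sigma_p(\chi):=\lim\frac1\Delta\sum_{p(A)=p_N}W(A)\chi(\mathcal E_A)=\sum_{h_{\rm p},h_{\rm h},d}\int d\Omega\;\chi\;\delta\Big(p-d-\sum_iq_ik_i-u_++u_-\Big),\tag{21}$$

$$d\Omega=\frac{B\sigma^{2h_{\rm p}}}{h_{\rm p}!\,h_{\rm h}!}\,\Psi e^{\Phi}\,d^hk\prod_\pm\frac{u_\pm^{z_\pm^2-1}du_\pm}{\Gamma(z_\pm^2)}M_{z_\pm}(d\tau_\pm).$$

The sum is finite, with $d\equiv m\pmod 2$. The $k_i$ range over the hard region, and $u_\pm|y|<\eta$ on the support of $\tau_\pm$.

To prove (21), insert (20). The function $\chi\Psi e^\Phi$ vanishes near the boundary between the hard and soft regions. It therefore extends by zero to a continuous function of compact support.

If $h\ge1$, the constraint fixes the site of $k_1$. The sums over the other $k_i$ are Riemann sums, and (16) applies to both partitions.

If $h=0$, then $u_++u_-$ is bounded below, because $\varepsilon$ is. After splitting the integrand we may assume that $u_+$, say, is bounded below. The constraint then fixes $|\kappa_+|$, which tends to infinity. The two facts on partitions apply at this size, and (16) applies to $\kappa_-$. This proves (21).

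The sets $\mathcal U_\eta$ cover $\{\varepsilon>0\}$. By a partition of unity, the limit exists for all continuous $\chi$ of compact support in $\{\varepsilon>0\}$. It defines a measure $\Sigma_p$, and so (4) exists. Since the sequence $p_N$ was arbitrary, the convergence is locally uniform in $p$, and $\Sigma_p(\chi)$ is continuous in $p$.

### II. Regular contributions

Call a configuration *critical* if it is supported at a single point $k\ne\pm1$. We prove the following statement.

*Let $\mathcal E_*\neq0$ be non-critical and let $r\ge0$. There is a neighbourhood of $\mathcal E_*$ such that, for every cutoff $\chi$ supported in it, the distribution of $\varepsilon$ under $\chi\Sigma_p$ has a $C^r$ density.*

**Occupation bounds:** The distribution $W$ has a Hermitian projection kernel. By Hadamard's inequality, the probability that given sites all carry particles, or all carry holes, is at most the product of the one-site probabilities. Each of these is the sum of $\sigma^2/(j-j'-\nu)^2$ over $j'\in A_0$ for a particle, or over $j'\notin A_0$ for a hole. Hence

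$$\mathrm{Prob}(\text{excitation at }x)\le\frac{C\Delta}{\big||x|-1\big|}.\tag{22}$$

The measure $\Sigma=\int dp\,\Sigma_p$ is the limit of $W$, so its mass is at most one. By (22) it is carried by $\mathcal U_\eta$. It is therefore given by $\sum d\Omega$ for every $\eta$.

**Reduction to a Fourier estimate:** Let $\chi_0(p)$ be smooth, compactly supported and equal to one near the momentum of interest. With $R=|s|+|t|$, it suffices to show that

$$J=\int\chi_0\chi\,e^{i(t\varepsilon-sp)}d\Sigma=O(R^{-r-3}).$$

Indeed, $(p,\varepsilon)$ then has a $C^r$ joint density. By continuity of $\Sigma_p$ in $p$, its restriction to fixed $p$ is the required density.

Put $\eta=R^{-1/5}$ and $\varphi(x)=tx^2-sx$. Let $x_0$ be the zero of $\varphi'$, if there is one. Choose a smooth $0\le\zeta\le1$ with $|\zeta^{(n)}|\le C_n\eta^{-n}$ that vanishes within $2\eta$ of $\{1,-1,x_0\}$ and equals one at distance at least $3\eta$ from this set. Let $Q=\sum_i\zeta(k_i)$.

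Take a smooth step function $\vartheta$ that vanishes below $1/2$ and equals one above $1$. We split $J$ by inserting $\vartheta(Q)$ and $1-\vartheta(Q)$.

**The term with $\vartheta(Q)$:** Define

$$\mathcal L=\sum_iv(k_i)\partial_{k_i},\qquad v(x)=\operatorname{sgn}(x^2-1)\,\frac{\zeta(x)}{\varphi'(x)}.$$

By (19), $\mathcal L(t\varepsilon-sp)=Q$. Integration by parts in $d\Omega$ replaces an amplitude $F$ by $i(\mathcal L+D)(F/Q)$, with

$$D=\sum_iv'(k_i)+2\sum_{i<l}q_iq_l\frac{v(k_i)-v(k_l)}{k_i-k_l}+2\sum_{i,\pm}q_iv(k_i)\Big[\frac{z_\pm}{k_i\mp1}+\Lambda_\pm\frac1{k_i-x}\Big].$$

There are no boundary terms, since $v$ vanishes near the soft region and $\chi$ has compact support.

Say that a function has *size* $b$ if its partial derivatives of order $n\ge0$ in the $k_i$ are bounded by $C_nb\,\eta^{-n}$. The amplitude $\chi_0\chi\vartheta(Q)$ has size $1$, and so has $1/Q$ on its support. In the relevant bounded range of $x$ we have $|\varphi'|\ge c\eta R$ on the support of $\zeta$, so $v$ has size $1/(\eta R)$. By (19), $h$ and $|z_\pm|$ are at most $C/\eta$, and $u_\pm\le C$.

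With (18), it follows that $D$ has size $\eta^{-4}/R=\eta$, and that $\mathcal L$ multiplies sizes by at most $\eta^{-3}/R$. Each integration by parts thus gains a factor $\eta$. The term decays faster than any power of $R$.

**The term with $1-\vartheta(Q)$:** Here $Q<1$, so every excitation is within $3\eta$ of $\{1,-1,x_0\}$. If $\mathcal E_*$ has two distinct points other than $\pm1$, this is impossible near $\mathcal E_*$ for large $R$.

Otherwise $\mathcal E_*$ has $\gamma_++\gamma_-=4\gamma>0$. Given $\eta_0<1/2$, we take the neighbourhood in which the points at distance less than $\eta_0$ from $\pm1$ carry energy above $2\gamma$. One of the following two events must then occur. We bound their probabilities at large finite $N$, which suffices because $Q$ is a continuous function of $\mathcal E$.

(a) *The excitations within $\sqrt\eta$ of $\pm1$ carry energy above $\gamma$.* Let $X$ be the energy of the particles among them, or of the holes. Expanding the exponential over subsets of sites and using (22),

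$$\langle e^{X/\sqrt\eta}\rangle\le\exp\sum_{||x|-1|\le\sqrt\eta}\frac{C\Delta}{||x|-1|}\big(e^{|x^2-1|/\sqrt\eta}-1\big)\le C'.$$

This event therefore has probability $O(e^{-\gamma/(2\sqrt\eta)})$.

(b) *The excitations at distances between $\sqrt\eta$ and $\eta_0$ carry energy above $\gamma$.* There are then at least $n=\lceil\gamma/(3\eta_0)\rceil$ of them. All lie within $3\eta$ of $x_0$, so all have the same charge. By (22) this event has probability at most $(C\sqrt\eta)^n=O(R^{-n/10})$.

Choosing $\eta_0$ so small that $n\ge10(r+3)$ proves the statement.

### III. Singular contributions and proof of (A)

**One critical configuration:** Let $\mathcal E_*$ consist of $h=|m|$ excitations at $k$, and fix $\eta<||k|-1|$. Nearby configurations have exactly $h$ hard points, all close to $k$, and small $u_\pm$. By (19), a small neighbourhood has zero $\Sigma_p$-measure unless $k=(p-d)/m$ for a threshold $(m,d)$. In that case take a cutoff $\chi$ with small support, equal to one near $\mathcal E_*$. A single term of (21) contributes, and the shapes $\tau_\pm$ in it are unrestricted.

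Write $k_i=\bar k+\xi_i$ with $\sum\xi_i=0$, and put $u_0=|\xi|^2$. The momentum constraint sets $\bar k=k-(u_+-u_-)/m$ and leaves the measure $d^{h-1}\xi/\sqrt h$. For $w=\varepsilon-\varepsilon_{md}$, Eq. (19) becomes

$$w=c_0u_0+\sum_\pm(c_\pm u_\pm+\bar y_\pm u_\pm^2)+\frac{(u_+-u_-)^2}m,\qquad c_0=\operatorname{sgn}m,\quad c_\pm=2(1\mp k).\tag{23}$$

The substitution

$$\tilde u_\pm=u_\pm\Big[1+\frac{\bar y_\pm u_\pm+(u_\pm-u_\mp)/m}{c_\pm}\Big]$$

makes (23) linear. Near the origin it is analytic and invertible, uniformly in $\tau_\pm$. It preserves the quadrant and multiplies the integrand by an analytic factor equal to one at the origin. We drop the tildes and average over $\tau_\pm$. This preserves smoothness, because by (18) all derivatives are bounded uniformly in the shapes.

The function $\Psi$ is $\prod_{i<l}(\xi_i-\xi_l)^2$ times a smooth function. This product is even and homogeneous in $\xi$. The angular average of the smooth factors against it is even in $|\xi|$, and hence smooth in $u_0$. The radial weight is $C_hu_0^{\alpha_0-1}du_0/\Gamma(\alpha_0)$, with $\alpha_0=(h^2-1)/2$. The constant follows from Mehta's integral [17],

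$$\frac1{h!\sqrt h}\int d^{h-1}\xi\,\prod_{i<l}(\xi_i-\xi_l)^2e^{-|\xi|^2}=C_h.$$

With $\alpha_\pm=z_\pm^2$, the contribution to the DSF is therefore

$$S_\chi(w)=\frac{K^2p^2}{k_F\sigma^2}\int_{u\ge0}\prod_{\iota=0,\pm}\frac{u_\iota^{\alpha_\iota-1}du_\iota}{\Gamma(\alpha_\iota)}\,F(u)\,\delta\Big(w-\sum_\iota c_\iota u_\iota\Big).\tag{24}$$

Here $F$ is smooth and compactly supported, and $F(0)=BC_h\sigma^{m+|m|}\prod_\pm|1\mp k|^{2mz_\pm}$. For $h=1$ the variable $u_0$ is absent.

Note that $\sum\alpha_\iota=\mu+1$, and that the $\alpha_\iota$ with $c_\iota<0$ add up to $\beta$. The endpoint expansion of Fourier integrals [18], applied in each variable, gives for $t\to\pm\infty$

$$\int S_\chi e^{itw}dw\sim\mathcal A_{md}\,|t|^{-\mu-1}e^{\pm i\pi(\mu+1-2\beta)/2}\Big(1+\sum_{n\ge1}\frac{a_n}{(-it)^n}\Big),\tag{25}$$

with the same real $a_n$ for both signs. The constant is $K^2p^2F(0)/(k_F\sigma^2\prod|c_\iota|^{\alpha_\iota})$, which equals (7).

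The factor between $\mathcal A_{md}$ and the bracket is the Fourier transform of $Y_{md}$ at $t\neq0$. Multiplying $Y_{md}$ by $w^n$ multiplies this transform by $(\mu+1)_n/(-it)^n$, where $(\cdot)_n$ is the rising factorial. By Borel's lemma there is a smooth, compactly supported $g_{md}$ with Taylor coefficients $a_n/(\mu+1)_n$, where $a_0=1$. Then $S_\chi-\mathcal A_{md}Y_{md}g_{md}$ has a rapidly decaying Fourier transform, so it is smooth.

**Finiteness:** The condition $\varepsilon_{md}=\varepsilon$ is equivalent to

$$(m+d+\varepsilon/2-p)(m-d+\varepsilon/2+p)=\varepsilon^2/4.$$

At fixed $\varepsilon>0$ each factor is non-zero and lies in a fixed coset of $2\mathbb Z$. Both are thus bounded away from zero, and hence bounded, so there are finitely many solutions. If instead $|m|\to\infty$ with $\varepsilon$ bounded, one factor tends to zero. Thresholds can therefore accumulate only on the sound lines.

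**Gluing:** The set $\{\varepsilon=\varepsilon_*\}$ is compact. Choose cutoffs $\psi_i$ with disjoint supports around its finitely many threshold configurations. Cover the rest of the set by finitely many open sets, on each of which a further cutoff $\psi_i$ equals one. Take each of these supported in a $\Sigma_p$-null set or in a neighbourhood given by Sec. II.

The cutoffs $\chi_i=\psi_i\prod_{l<i}(1-\psi_l)$ add up to one for $\varepsilon$ near $\varepsilon_*$. Those at thresholds give the singular terms of (9), and the others give $C^r$ functions. This proves (A). Since $\mu>-1$, it also proves local integrability.

### IV. Details of other derivations

**The lower edge:** Every state has an even number of excitations, so (3) gives

$$p\equiv\int\frac{\mathcal E(dx)}{x+\operatorname{sgn}x}\pmod 2,$$

where $\operatorname{sgn}0=1$. The right side is continuous modulo $2$, because a hole crossing $x=0$ changes it by $2$. The relation therefore holds on the support of $\Sigma_p$.

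Let $b\in(0,1]$ be the distance from $p$ to $2\mathbb Z$, and let $t_i=||x_i|-1|$. Then

$$b\le\sum_it_i+\frac{\gamma_++\gamma_-}2,\qquad\varepsilon=\sum_it_i(2+q_it_i)+\gamma_++\gamma_-.$$

If all $t_i<b$, these relations give $\varepsilon>b(2-b)$. If some $t_i\ge b$, that excitation alone has energy at least $b(2-b)$, with equality only for a hole with $t_i=b$. Hence $\varepsilon\ge b(2-b)=\varepsilon_{-1,d}$, and the only minimiser is the single hole at $k=d-p$.

By compactness, for small $w$ all contributing configurations lie where the cutoff of Sec. III equals one. Thus (24) is the whole DSF. In this region $F$ is analytic, because $\Psi$ and $\Phi$ are analytic uniformly in the shapes. Since $c_\pm>0$, the rescaling $u_\pm\to wu_\pm$ gives $w^\mu$ times a convergent series.

**The coefficient $b_1$:** For a partition of size $n$, the quantity $n\bar y/(n-1)$ is the normalised character of a transposition. Its mean does not depend on $n$, because the $z$-measures define a character of the infinite symmetric group [14]. Taking $n=2$ gives $\int\bar y\,dM_z=2z/(1+z^2)$.

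For $m=-1$ we have $z_++z_-=1$ and $\mu=-2z_+z_-$. In the original variables of (23),

$$\ln(\Psi e^\Phi)=\mathrm{const}-\frac{3+k^2}{1-k^2}(z_-u_++z_+u_-)+O(u^2).$$

We expand the Laplace transform $\int e^{-tw}S_\chi\,dw$ to relative order $1/t$. The linear terms above and the quadratic terms of (23) give

$$(\mu+1)b_1=-\frac{3+k^2}{1-k^2}\,z_+z_-\Big(\frac{z_+}{c_+}+\frac{z_-}{c_-}\Big)+z_+^2z_-^2\Big(\frac1{c_+}-\frac1{c_-}\Big)^2.$$

This is the value in (10), and (B) is proved.

**Umklapp momenta:** For $p=2\ell$ and small $\varepsilon$, Eq. (19) forces $h=0$, $d=2\ell$ and $u_+=u_-=u$. Then $z_\pm=\pm z$, and (21) gives

$$S=\frac{K^2p^2B}{k_F\sigma^2\Gamma(z^2)^2}\int dM_z\,dM_{-z}\int du\,u^{2z^2-2}e^\Phi\,\delta\big(\varepsilon-4u-(\bar y_++\bar y_-)u^2\big),$$

with $u$ restricted to small positive values. Solving for $u$, analytically and uniformly in the shapes, proves (C).

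**Finite entropy:** With $\varphi(\lambda)=t\lambda^2-s\lambda$, the kernel of [9] is

$$V(\lambda,\lambda')=e^{-i[\varphi(\lambda)+\varphi(\lambda')]/2}\,\frac{E(\lambda)-E(\lambda')}{\pi(\lambda-\lambda')},\qquad E=-\sin\pi\nu\;e^{i\varphi}\Big[\cos\pi\nu+i\sin\pi\nu\,\operatorname{Erf}\frac{s-2\lambda t}{2\sqrt{-it}}\Big].$$

Let $\mathsf H$ be the Hilbert transform, with kernel $1/(\pi(\lambda-\lambda'))$. It maps $f=e^{i\varphi}$ to $\tilde f=if\operatorname{Erf}[(s-2\lambda t)/(2\sqrt{-it})]$. The Poincaré–Bertrand formula is the operator identity $\mathsf Hf\mathsf H=-f+[\tilde f,\mathsf H]$. For the unitary operator $U=\cos\pi\nu-\sin\pi\nu\,\mathsf H$ it gives $U^\dagger fU=f+[E,\mathsf H]$.

It follows that $1+\hat V=e^{-i\varphi/2}U^\dagger fUe^{-i\varphi/2}$ is unitary. For $T=1+\sqrt n\,\hat V\sqrt n$ this implies $T^\dagger T=1-\sqrt n\,\hat V^\dagger(1-n)\hat V\sqrt n$, and so

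$$|\mathcal D_\nu|^2\le\exp\Big(-\iint(1-n(\lambda))\,n(\lambda')\,|V(\lambda,\lambda')|^2\,d\lambda\,d\lambda'\Big).\tag{26}$$

Choose $c>0$ such that $\mathcal B=\{c\le n\le1-c\}$ has positive measure. Fix two disjoint compact intervals that each meet $\mathcal B$ in positive measure. Since $\varphi'$ is linear, $|\varphi'|$ is comparable to $R=|s|+|t|$ on at least one of them. There $E=-\sin\pi\nu\,e^{i\varphi\pm i\pi\nu}+O(R^{-1/2})$, with a fixed sign.

For large $R$, pairs in this interval with $1\le|\varphi(\lambda)-\varphi(\lambda')|\le2$ then have $|V|\ge c'R$. By the Lebesgue density theorem, those lying in $\mathcal B\times\mathcal B$ have area at least $c''/R$. The integral in (26) thus grows at least linearly in $R$, which proves (14).
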